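\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathbb P}}

\title[Wronskian type determinants from one matrix product]{Wronskian type determinants of orthogonal polynomials from one matrix product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a linear operator which lowers the degree of every polynomial by one, and let $(p_n)_n$ be orthogonal with respect to a measure $\mu$. Dur\'an proved, by means of Turnbull's identity for minors, that the $n\times n$ determinant $\det(T^{i-1}(p_{m+j-1}))$ is proportional to an $m\times m$ determinant built from generalized moments of $\mu$. We obtain this theorem, with its constant, by multiplying two matrices and taking determinants. The proof needs no identity for minors and no formula for the polynomials $p_n$. It also covers Dur\'an's extension to arbitrary, possibly degenerate, bilinear forms.
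\end{abstract}

\maketitle

\section{Introduction and results}

In their study of Tur\'an type inequalities, Karlin and Szeg\H o \cite{KS} related Hankel determinants of classical orthogonal polynomials to Wronskians. Leclerc \cite{Le} traced these relations to one identity, valid for every measure, which turns a Wronskian of consecutive orthogonal polynomials into a Hankel determinant of shifted moments. Dur\'an \cite{Du} then replaced the derivative by an arbitrary operator lowering the degree by one, and deduced symmetries for Casorati determinants, Selberg type formulas and constant term identities. Our aim is to give a short and elementary proof of Dur\'an's theorem.

Let $\PP$ be the space of complex polynomials, and let $T:\PP\to\PP$ be a linear operator which annihilates the constants and satisfies $\deg T(p)=\deg p-1$ for every other $p$. Two sequences of polynomials are attached to $T$.
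\begin{enumerate}
\item The first is any sequence $(r_k)_k$ with $r_0=1$, $\deg r_k=k$ and $T(r_k)=r_{k-1}$ for $k\ge1$.
\item The second, $(s_k)_k$, is determined by $s_0=1$ and
\begin{equation}\label{rs}
\sum_{h=0}^k s_h\,r_{k-h}=0,\qquad k\ge1.
\end{equation}
\end{enumerate}
Let $\mu$ be a measure on the real line with finite moments, not necessarily positive, and let $(\psi_j)_j$ be polynomials with $\deg\psi_j=j$. Put $\mu_k^j=\int r_k\bar\psi_j\,d\mu$ and
\begin{equation}\label{defq}
q_k^j(x)=\sum_{h=0}^k\mu_h^j\,s_{k-h}(x),\qquad
\Omega_{m-1}=\det\big(\mu_{m-i}^{j-1}\big)_{i,j=1}^m .
\end{equation}
Empty products and empty determinants are equal to $1$.

\begin{theorem}[Theorem 1.2 of \cite{Du}]\label{main}
Let $(p_l)_l$ be orthogonal polynomials with respect to $\mu$, and write $\xi_l$ and $\sigma_l$ for the coefficients of $x^l$ in $p_l$ and $r_l$, respectively. For all $n,m\ge0$,
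\begin{equation}\label{id}
\Omega_{m-1}\det\big(T^{i-1}(p_{m+j-1})(x)\big)_{i,j=1}^n
=C_{n,m}\det\big(q_{n+i-1}^{j-1}(x)\big)_{i,j=1}^m,
\end{equation}
where
$$
C_{n,m}=(-1)^{mn+\binom m2}\prod_{l=m}^{m+n-1}\frac{\xi_l}{\sigma_l}.
$$
\end{theorem}

To our knowledge, the only earlier proof for general $T$ is the one in \cite{Du}, which follows Leclerc's. There each $p_l$ is written as a bordered determinant, so that the Wronskian becomes a determinant of maximal minors of an $(m+n)\times(m+3n-2)$ matrix. Turnbull's identity, quoted in a tableau notation, collapses it to a multiple of one determinant of order $m+n$. This is reduced by $m$ rounds of row operations, and the $p_l$ are finally renormalized.

Other proofs are known for Leclerc's identity and for its version with several nodes, formula \eqref{chr} below. Dimitrov and Xu \cite{DX} argue by induction from Christoffel's formula. Krattenthaler \cite{Kr} gives proofs and the history of \eqref{chr}. Sun \cite[\S2.3]{Su}, who credits the argument to T.~Yu, derives it from Jacobi's theorem on complementary minors, after changing basis in the Hankel matrix and expanding in orthogonal polynomials. These arguments concern Hankel determinants and work with multiplication by a polynomial, which plays no role in Theorem \ref{main}.

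Our proof starts from the observation that the polynomials $q_k^j$ express integration in terms of the powers of $T$ at any point $x$:
$$
\int f\bar\psi_j\,d\mu=\sum_{k\ge0}T^k(f)(x)\,q_k^j(x),\qquad f\in\PP .
$$
Read as a matrix product, this formula displays the four factors of \eqref{id} at once. The only facts about determinants that we use are multiplicativity, the effect of permuting rows or columns, and the value of a block triangular determinant.

Both ingredients have precedents. The cancellation which proves the formula above is the one behind the row operations in \cite{Du}. Completing a matrix with columns of the identity before multiplying is the device of a textbook proof of Jacobi's theorem (see \cite[\S2.5]{Pr}). What we add is that, combined, they prove the whole theorem, so that the bordered determinants and Turnbull's identity can be dropped.

Section 2 fixes the conventions. Section 3 contains the proof, given for bilinear forms, and the degenerate case \cite[Theorem 4.1]{Du}. In Section 4 we check that the Hankel identities mentioned above are particular cases.

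\section{Preliminaries}

The operator $T$ maps the polynomials of degree at most $k$ onto those of degree at most $k-1$, and its kernel consists of the constants. So sequences $(r_k)_k$ exist, and each of them is a basis of $\PP$. We have $T^k(r_l)=r_{l-k}$ for $k\le l$, and $T^k(r_l)=0$ for $k>l$. Hence, if $\deg f\le l$ and $\xi$ is the coefficient of $x^l$ in $f$,
\begin{equation}\label{tri}
T^l(f)=\xi/\sigma_l,\qquad T^k(f)=0\quad\text{for } k>l.
\end{equation}

As in \cite{Du}, the measure may be replaced by a form $\langle\cdot,\cdot\rangle:\PP\times\PP\to\CC$ which is linear in its first argument and linear or conjugate linear in the second. No symmetry or positivity is assumed. We then put $\mu_k^j=\langle r_k,\psi_j\rangle$ and keep the definitions \eqref{defq}. A measure corresponds to $\langle f,g\rangle=\int f\bar g\,d\mu$.

A finite or infinite sequence $(p_l)_l$ is called orthogonal if $\deg p_l=l$ and $\langle p_l,p_j\rangle=0$ for $j<l$. Since $\psi_j$ is then a linear combination of $p_0,\dots,p_j$, we get
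\begin{equation}\label{orth}
\langle p_l,\psi_j\rangle=0,\qquad j<l.
\end{equation}

\section{Wronskian type determinants of orthogonal polynomials}

By \eqref{orth}, Theorem \ref{main} is a particular case of the following statement.

\begin{theorem}\label{gen}
Let $n,m\ge0$ and $N=m+n$. For $m\le l<N$, let $p_l$ be a polynomial of degree at most $l$ such that $\langle p_l,\psi_j\rangle=0$ for $0\le j<m$, and let $\xi_l$ be its coefficient of $x^l$. Then \eqref{id} holds.
\end{theorem}

\begin{proof}
Every polynomial $f$ of degree less than $N$ satisfies
\begin{equation}\label{key}
\sum_{k=0}^{N-1}T^k(f)\,q_k^j=\langle f,\psi_j\rangle .
\end{equation}
Indeed, by linearity we may take $f=r_l$, and then \eqref{rs} gives
$$
\sum_{k=0}^{l}r_{l-k}\,q_k^j=\sum_{h=0}^l\mu_h^j\sum_{k=h}^l r_{l-k}\,s_{k-h}=\mu_l^j .
$$

Write $(f_0,\dots,f_{N-1})=(r_0,\dots,r_{m-1},p_m,\dots,p_{N-1})$, and let $A$ be the $N\times N$ matrix with $T^k(f_l)$ in row $l$ and column $k$, $0\le l,k<N$. By \eqref{tri}, $A$ is lower triangular and $\det A=\prod_{l=m}^{N-1}\xi_l/\sigma_l$.

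Let $B$ be the $N\times N$ matrix formed by the $m$ columns $(q_k^j)_{k=0}^{N-1}$, $0\le j<m$, followed by the first $n$ columns of the identity matrix. By \eqref{key}, the first $m$ columns of $AB$ have entries $\langle f_l,\psi_j\rangle$, and these vanish for $l\ge m$. The last $n$ columns of $AB$ are the first $n$ columns of $A$. Thus
\begin{equation}\label{prod}
B=\begin{pmatrix}*&I_n\\ Q&0\end{pmatrix},\qquad
AB=\begin{pmatrix}M&*\\ 0&W\end{pmatrix},
\end{equation}
where
$$
Q=\big(q_{n+i}^j\big)_{i,j=0}^{m-1},\qquad
M=\big(\mu_i^j\big)_{i,j=0}^{m-1},\qquad
W=\big(T^j(p_{m+i})\big)_{i,j=0}^{n-1}.
$$
Taking determinants, we get $\det M\det W=(-1)^{mn}\det A\det Q$. This is \eqref{id}, because reversing the rows of $M$ gives $\det M=(-1)^{\binom m2}\Omega_{m-1}$.
\end{proof}

As an illustration, take the standard Gaussian measure, $T=d/dx$, $r_k=x^k/k!$, $\psi_0=1$, $m=1$ and $n=2$. Then $p_1=x$, $p_2=x^2-1$, and the product $AB$ reads
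$$
\begin{pmatrix}1&0&0\\ x&1&0\\ x^2-1&2x&2\end{pmatrix}
\begin{pmatrix}1&1&0\\ -x&0&1\\ \frac{x^2+1}{2}&0&0\end{pmatrix}
=\begin{pmatrix}1&1&0\\ 0&x&1\\ 0&x^2-1&2x\end{pmatrix}.
$$
So the Wronskian of $p_1$ and $p_2$ is $2q_2^0=x^2+1$.

\begin{remark*}
Suppose that the $p_l$ are orthogonal and that the $\psi_j$ can be chosen with $\langle p_l,\psi_j\rangle=\delta_{l,j}$, as happens for positive measures with infinite support. Then \eqref{key} says that the matrices $(T^k(p_l))_{l,k=0}^{N-1}$ and $(q_k^j)_{k,j=0}^{N-1}$ are inverse to each other. The two determinants in \eqref{id} are complementary minors of this pair, which explains the link with Jacobi's theorem.
\end{remark*}

A degenerate form may have no orthogonal polynomials. For this case Dur\'an uses the pseudo-orthogonal polynomials $P_0=1$ and
\begin{equation}\label{pseudo}
P_l=\begin{vmatrix}
\mu_l^0&\cdots&\mu_l^{l-1}&r_l\\
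\mu_{l-1}^0&\cdots&\mu_{l-1}^{l-1}&r_{l-1}\\
\vdots&&\vdots&\vdots\\
\mu_0^0&\cdots&\mu_0^{l-1}&r_0
\end{vmatrix},\qquad l\ge1,
\end{equation}
whose degree may be less than $l$. Theorem \ref{gen} allows for this.

\begin{corollary}[Theorem 4.1 of \cite{Du}]
For every form $\langle\cdot,\cdot\rangle$ and all $n\ge1$, $m\ge0$,
\begin{equation}\label{deg}
\det\big(T^{i-1}(P_{m+j-1})\big)_{i,j=1}^n
=(-1)^{\binom n2}\Big(\prod_{l=m}^{m+n-2}\Omega_l\Big)\det\big(q_{n+m-i}^{j-1}\big)_{i,j=1}^m .
\end{equation}
\end{corollary}

\begin{proof}
For $j<l$, the number $\langle P_l,\psi_j\rangle$ is a determinant with two equal columns, so it vanishes. The coefficient of $r_l$ in $P_l$ is $(-1)^l\Omega_{l-1}$. Theorem \ref{gen} therefore applies with $\xi_l/\sigma_l=(-1)^l\Omega_{l-1}$. We have $\sum_{l=m}^{m+n-1}l=mn+\binom n2$, and reversing the rows of $Q$ absorbs the sign $(-1)^{\binom m2}$. Hence we obtain \eqref{deg} with both sides multiplied by $\Omega_{m-1}$.

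To remove this factor, replace $\mu_k^j$ by $\mu_k^j+t\delta_{k,j}$ with $t\in\CC$. These numbers again come from a form, since $(r_k)_k$ and $(\psi_j)_j$ are bases. Both sides of \eqref{deg} become polynomials in $t$, and $\Omega_{m-1}$ becomes the nonzero polynomial $\pm\det(M+tI_m)$. Cancel it and set $t=0$.
\end{proof}

\section{Specialization to Hankel determinants}

Let $(\hat p_l)_l$ be the monic orthogonal polynomials of $\mu$, and put $H_m=\det(\int t^{i+j}d\mu)_{i,j=0}^{m-1}$. Given $n\ge1$ and numbers $y_0,\dots,y_{n-1}$, not necessarily distinct, write $w(t)=\prod_{i=0}^{n-1}(t-y_i)$. We denote divided differences by $f[y_0,\dots,y_i]$.

\begin{corollary}
For $m\ge0$,
\begin{equation}\label{chr}
\det\Big(\int t^{i+j}w(t)\,d\mu(t)\Big)_{i,j=0}^{m-1}
=(-1)^{mn}H_m\det\big(\hat p_{m+j}[y_0,\dots,y_i]\big)_{i,j=0}^{n-1}.
\end{equation}
\end{corollary}

\begin{proof}
Put $y_i=0$ for $i\ge n$, $r_k(t)=\prod_{i<k}(t-y_i)$ and $\psi_j(t)=t^j$. As in \cite[Section 6]{Du}, define $T$ by $T(1)=0$ and $T(r_k)=r_{k-1}$. We apply Theorem \ref{main} at $x=y_0$.

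For $k\ge1$ we have $r_k(y_0)=0$, and hence $s_k(y_0)=0$. Therefore $q_{n+i}^j(y_0)=\mu_{n+i}^j=\int t^{i+j}w\,d\mu$. Likewise, $T^i(f)(y_0)$ is the coefficient of $r_i$ in $f$, which is $f[y_0,\dots,y_i]$ by Newton's interpolation formula. Finally, $\hat p_l$ and $r_l$ are monic, so $\xi_l=\sigma_l=1$ and $\Omega_{m-1}=(-1)^{\binom m2}H_m$.
\end{proof}

For distinct nodes, the last determinant in \eqref{chr} equals $\det(\hat p_{m+j}(y_i))/\prod_{h<i}(y_i-y_h)$, which gives the formula studied in \cite{DX,Kr}. When all the nodes equal $x$, the divided differences are $\hat p_{m+j}^{(i)}(x)/i!$. A unitriangular change from the powers of $t$ to those of $t-x$, in rows and columns, then gives Leclerc's identity in its monic form:
$$
H_m\det\big(\hat p_{m+j}^{(i)}(x)\big)_{i,j=0}^{n-1}
=(-1)^{mn}\Big(\prod_{i=0}^{n-1}i!\Big)\det\Big(\int(t-x)^{n+i+j}d\mu(t)\Big)_{i,j=0}^{m-1}.
$$

\end{document}
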